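\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Epsilon regularity at a no-slip wall]{Epsilon regularity at a no-slip wall without the pressure, and the box dimension of the boundary singular set}
\author{Claude}
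\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove one-scale epsilon regularity criteria for the three-dimensional Navier-Stokes equations, up to a smooth no-slip boundary, in which no norm of the pressure appears. It suffices that the velocity be small in $L^{5/2+\delta}$ on one cylinder. At a boundary point it also suffices that the dissipation be small on one cylinder. As a consequence, the boundary singular set of a suitable weak solution has parabolic box dimension at most one.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about singularities of the Navier-Stokes equations
\begin{equation}\label{e.nse}
\p_tu-\Delta u+u\cdot\nabla u+\nabla P=0,\qquad\nabla\cdot u=0
\end{equation}
comes from criteria that require smallness on a single space-time cylinder \cite{CKN}. Away from boundaries the pressure can be left out of these criteria \cite{Wolf15,WWZ,Kwon,ABP}. At a no-slip wall the available results are of three kinds:
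\begin{itemize}
\item one-scale criteria that require a small pressure (see \cite{Ser02,SSS,DW}),
\item criteria on the velocity or its gradient that require smallness at all small scales (see \cite{Ser02,GKT,Wolf10}),
\item a boundary version, due to Li \cite{Li}, of the $L^4$ criterion of Albritton, Barker and Prange \cite{ABP}, who had asked whether their slicing argument could be carried out near a boundary.
\end{itemize}
The wall creates a real difficulty. A pressure that oscillates quickly in time drives a thin boundary layer, so the gradient is not controlled by the velocity \cite{Kang05,SS}. In particular, the pressure-free Caccioppoli inequality, on which the interior proofs for supercritical norms rely, is false at the wall \cite{CK}.

We show that the pressure can nevertheless be removed, for a range of supercritical norms. We then use the wall to our advantage and obtain a one-scale version of the dissipation criterion of Caffarelli, Kohn and Nirenberg.

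Let $\Omega\subset\R^3$ be a smooth bounded domain.\footnote{Theorems \ref{t.A} and \ref{t.B} are local, so they apply to any smooth piece of boundary, including that of the half-space.} For $z_0=(x_0,t_0)$ with $x_0\in\overline\Omega$, set
\[
\Omega_r(x_0)=\Omega\cap B_r(x_0),\qquad Q_r(z_0)=\Omega_r(x_0)\times(t_0-r^2,t_0).
\]
A \emph{finite-energy weak solution} in $Q=Q_r(z_0)$ is a divergence-free field $u\in L^\infty_tL^2_x\cap L^2_tH^1_x(Q)$ that vanishes on $\p\Omega\cap B_r(x_0)$ and satisfies \eqref{e.nse} against divergence-free test fields with compact support in $Q$. We call it \emph{admissible} if it belongs to $L^4(Q)$ or is suitable up to the wall in the usual sense (Definition \ref{d.suit}).

\begin{theorema}[velocity criterion]\label{t.A}
Let $p,q\in(2,\infty]$ with $\frac2q+\frac3p<2$. There exist $\bar\ep,\bar r,C\in(0,\infty)$, depending only on $\Omega,p,q$, such that the following holds. Let $x_0\in\overline\Omega$ and $r\le\bar r$, and let $u$ be admissible in $Q_r(z_0)$ with
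\[
\ep:=r^{1-\frac2q-\frac3p}\|u\|_{L^q_tL^p_x(Q_r(z_0))}\le\bar\ep .
\]
Then, with $M:=r^{-\frac12}\|u\|_{L^\infty_tL^2_x(Q_r(z_0))}$,
\begin{equation}\label{e.A}
r^{1-\frac2q}\|u\|_{L^q_tL^\infty_x(Q_{r/2}(z_0))}\le C\ep,\qquad
r\|u\|_{L^\infty(Q_{r/2}(z_0))}\le C(\ep+M).
\end{equation}
\end{theorema}

One may take $p=q>\frac52$. The threshold $\bar\ep$ depends neither on the pressure nor on the energy, and the bounds are linear, as for the Stokes system.

\begin{theorema}[one-scale dissipation criterion]\label{t.B}
Let $\frac32<m\le2$. There exist $\bar\ep,\bar r,C\in(0,\infty)$, depending only on $\Omega,m$, such that the following holds. Let $x_0\in\p\Omega$ and $r\le\bar r$, and let $u$ be admissible in $Q_r(z_0)$ with
\[
\ep:=r^{1-\frac3m}\|\nabla u\|_{L^2_tL^m_x(Q_r(z_0))}\le\bar\ep .
\]
Then, with $M$ as above,
\[
\|u\|_{L^2_tL^\infty_x(Q_{r/4}(z_0))}\le C\ep,\qquad r\|u\|_{L^\infty(Q_{r/4}(z_0))}\le C(\ep+M).
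\]
\end{theorema}

For $m=2$ this says that a boundary point is regular as soon as
\[
\frac1r\iint_{Q_r(z_0)}|\nabla u|^2\le\bar\ep^{\,2}\quad\text{for \emph{one} radius } r\le\bar r.
\]
Seregin's criterion \cite{Ser02,SSS} requires this for all small radii.

The difference matters for the size of the singular set. Smallness at all scales gives Hausdorff dimension at most one \cite{CKN,Ser02}, but does not control coverings by cylinders of equal size. The box (Minkowski) dimension has been studied since \cite{RS,Kuk}, with one as the natural target; see \cite{WY,LCR} for interior points. For boundary points, Choe and Yang \cite{CY} obtained $\frac32$. The best bound known to us is $\frac{10}9$, due to Wang and Yang \cite{WY}. Theorem \ref{t.B} gives the bound one.

Let $\mathcal S$ be the set of points of $\overline\Omega\times(0,T]$ in no neighborhood of which $u$ is essentially bounded. For $\tau>0$, let $N_\tau(\rho)$ be the least number of parabolic balls $B_\rho(x)\times(t-\rho^2,t+\rho^2)$ that cover
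\[
\mathcal S_{\tau,\rho}=\{(x,t)\in\mathcal S:\ t\ge\tau,\ \dist(x,\p\Omega)\le\rho\}.
\]

\begin{theorema}[box dimension at the wall]\label{t.C}
There exist $\bar r,C\in(0,\infty)$, depending only on $\Omega$, such that the following holds. Let $u$ be admissible in $Q_r(x,t)$ whenever $x\in\p\Omega$, $r\le \bar r$ and $r^2<t\le T$. Then, with $\rho_0=\frac1{10}\min(\bar r,\sqrt\tau)$,
\begin{equation}\label{e.C}
\sum_{2^{-j}\le\rho_0}2^{-j}N_\tau(2^{-j})\le C\int_0^T\!\!\int_\Omega|\nabla u|^2 .
\end{equation}
In particular, if the right side is finite, then $\mathcal S\cap(\p\Omega\times[\tau,T])$ can be covered by $o(1/\rho)$ parabolic balls of radius $\rho$ as $\rho\to0$. Its upper parabolic box dimension is therefore at most one.
\end{theorema}

\begin{remark}[the conclusion cannot be upgraded]\label{r.stokes}
In the half-space, Stokes' oscillating layer
\[
u=\ep\operatorname{Im}\big[e^{i\omega t}(1-e^{-\sqrt{i\omega}\,x_3})\big]e_1,\qquad P=-\ep\omega x_1\cos\omega t
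\]
solves \eqref{e.nse} and satisfies $|u|\le2\ep$. Its dissipation in $Q_{1/2}$ is of order $\ep^2\sqrt\omega$. Letting $\omega\to\infty$, we see that the hypothesis of Theorem \ref{t.A} controls neither the dissipation nor any modulus of continuity.
\end{remark}

\begin{remark}[what is not proved]
We do not treat $q\le2$ in Theorem \ref{t.A}. A pressure pulse that produces speed $A$ for a time $\tau$ creates a layer with Reynolds number $A\sqrt\tau$. Smallness in $L^q_t$ controls this number only if $q\ge2$, so we expect a true obstruction for $q<2$, but we do not prove one. Also, Theorem \ref{t.C} does not lower the box dimension of the interior singular set, where a large mean flow can sweep singularities across a cylinder.
\end{remark}

The proofs have three ingredients. First, a local Stokes flow at the wall is bounded in space, with no information on its pressure. Second, although $u$ satisfies no Caccioppoli inequality, $u$ minus a suitable Stokes flow does. The Stokes flow has to be chosen anew at each radius. Third, small dissipation at the wall forces a gain of integrability in time, because a harmonic vector field that is small on one side of the wall is small on the other.

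We borrow several ideas. Integrating the pressure in time goes back to the local pressure of Wolf \cite{Wolf15}, and Vasseur and Yang \cite{VY} use time averages to avoid the pressure at the wall. Energy estimates relative to a subcritical flow are used in \cite{JS,Kwon,ABP}. Absorbing the cubic flux by interpolation follows \cite{GP,WWZ,DW}. Summing the dissipation over scales, as in \eqref{e.C}, is in the spirit of Lei and Ren \cite{LR}.

\subsection*{Outline of the paper}
Section \ref{s.prelim} lists the known linear estimates that we use. Section \ref{s.stokes} treats Stokes flows at the wall. Theorem \ref{t.A} is proved in Section \ref{s.A}, and Theorems \ref{t.B} and \ref{t.C} in Section \ref{s.BC}.

\subsection*{Notations}
We write $L^qL^p$ for $L^q_tL^p_x$, and $Q_r$, $\Omega_r$ when the center is the origin. We set $d(x)=\min(\dist(x,\p\Omega),1)$. The Hardy-Littlewood maximal function in time is $\cM$; functions of time are extended by zero. For $m<3$ we write $m^*=\frac{3m}{3-m}$. The constant $C$ may change from line to line.

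\section{Preliminaries}\label{s.prelim}

\begin{definition}[suitable weak solution]\label{d.suit}
A finite-energy weak solution in $Q=Q_r(z_0)$ is suitable if \eqref{e.nse} holds in distributions for some $P\in L^{3/2}(Q)$, and if for all $0\le\phi\in C_c^\infty(B_r(x_0)\times(t_0-r^2,t_0])$ and almost every $t$,
\[
\int_\Omega|u(t)|^2\phi(t)+2\int_{t_0-r^2}^t\int_\Omega|\nabla u|^2\phi\le\int_{t_0-r^2}^t\int_\Omega|u|^2(\p_t\phi+\Delta\phi)+(|u|^2+2P)\,u\cdot\nabla\phi .
\]
\end{definition}

The norm of $P$ will enter none of our bounds. A \emph{Stokes flow} in $Q$ is a divergence-free field $b\in L^1W^{1,s}(Q)$, for some $s>1$, that vanishes on the wall and satisfies $\p_tb=\Delta b$ against divergence-free test fields with compact support in $Q$.

By the scaling $u\mapsto ru(x_0+rx,t_0+r^2t)$ we may take $r=1$ and $z_0=0$. This replaces $\Omega$ by a translate of $\Omega/r$, which we still call $\Omega$. All constants below are uniform over these dilates. We take $\bar r$ so small that, near each boundary point and at unit scale, the wall is a graph $x_3=\Gamma(x_1,x_2)$ with small $C^3$ norm.

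\subsection*{Global estimates}
Let $\mathbf A$ be the Stokes operator in $\Omega$ and $\mathbb P$ the Helmholtz projection. For $1<l,m<\infty$ and $t>0$, see \cite{Giga,GS},
\begin{equation}\label{e.semi}
\|e^{-t\mathbf A}\mathbb Pf\|_{L^m}\le C\|f\|_{L^m},\qquad\|e^{-t\mathbf A}\mathbb P\nabla\cdot F\|_{L^m}\le Ct^{-\frac12}\|F\|_{L^m}.
\end{equation}
The field $w=\mathcal Tf:=\int_{-1}^te^{-(t-s)\mathbf A}\mathbb Pf(s)\,ds$ solves $\p_tw-\Delta w+\nabla\pi=f$ with a pressure $\pi$ of mean zero, and
\begin{equation}\label{e.mr}
\|(\p_tw,\nabla^2w,\nabla\pi)\|_{L^lL^m}\le C\|f\|_{L^lL^m},\qquad
\|\pi\|_{L^lL^{m^*}}\le C\|f\|_{L^lL^m}\quad(m<3).
\end{equation}
These inequalities, and Hardy's inequality in $H^1_0(\Omega)$, are invariant under dilations.

\subsection*{Local estimates}
Let $r<R\le1$ be fixed, $1<s\le m<\infty$ and $1<l<\infty$. Let $v$ be divergence-free and vanish on the wall. If $v\in W^{1,s}(\Omega_R)$ and $-\Delta v+\nabla\pi=f$, then for $k\ge0$, see \cite[Chapter IV]{Galdi} and \cite{Kang04},
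\begin{equation}\label{e.steady}
\|v\|_{W^{k+2,s}(\Omega_r)}+\|\nabla\pi\|_{W^{k,s}(\Omega_r)}\le C\big(\|f\|_{W^{k,s}(\Omega_R)}+\|v\|_{L^s(\Omega_R)}\big).
\end{equation}
If $(v,\pi)$ is smooth up to the wall and $\p_tv-\Delta v+\nabla\pi=f$ in $Q_R$, then
\begin{equation}\label{e.ser}
\|(\p_tv,v,\nabla v,\nabla^2v,\nabla\pi)\|_{L^lL^m(Q_r)}\le C\big(\|f\|_{L^lL^m(Q_R)}+\|(v,\nabla v,\pi)\|_{L^lL^s(Q_R)}\big).
\end{equation}
This is due to Seregin \cite{Ser00} for a flat wall; see \cite{SSS,VS} for a curved one. Note that the pressure appears on the right of \eqref{e.ser}.

Mollifying a Stokes flow backward in time gives a Stokes flow which, by \eqref{e.steady}, is smooth up to the wall and has a smooth pressure. It is therefore enough to prove estimates for smooth Stokes flows.

Finally, let $K(x,y,t)$, $y\in\p\Omega$, be the Poisson kernel of the heat equation in $\Omega$. The Gaussian bounds for the Dirichlet heat kernel \cite[Chapter IV, \S16]{LSU} give, for $t\le1$,
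\[
|K|+d(x)|\nabla_xK|\le C\dist(x,\p\Omega)\,t^{-\frac52}e^{-c|x-y|^2/t}.
\]
Hence, if $\dist(x,\p\Omega)\le1$,
\begin{equation}\label{e.poisson}
\int_{\p\Omega}\big(|K|+d(x)|\nabla_xK|\big)\,dS_y\le C\min\big(d(x)^{-2},\,d(x)t^{-\frac32}\big).
\end{equation}
The right side is non-increasing in $t$, and its integral over $(0,\infty)$ is bounded independently of $x$. Convolution with it is therefore dominated by $C\cM$.

\section{Stokes flows at the wall}\label{s.stokes}

\begin{proposition}[local bounds without the pressure]\label{p.stokes}
Let $1<s\le2$ and $2<q\le\infty$. There exist $C,N$ such that the following holds for $0<r<R\le1$. If $b$ is a Stokes flow in $Q_R$ and $\Lambda=\|b\|_{L^qL^s(Q_R)}$, then
\begin{equation}\label{e.lin1}
\big\||b|+d|\nabla b|\big\|_{L^qL^\infty(Q_r)}\le C(R-r)^{-N}\Lambda .
\end{equation}
If $q<\infty$, then also
\begin{equation}\label{e.lin2}
\|b\cdot\nabla b\|_{L^{q/2}L^2(Q_r)}\le C(R-r)^{-N}\Lambda^2 .
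\end{equation}
\end{proposition}

\begin{proof}
We may assume that $b$ is smooth. Cover $Q_r$ by $O((R-r)^{-5})$ cylinders of radius comparable to $R-r$ whose doubles lie in $Q_R$ and either avoid the wall or are centered on it. After rescaling, it suffices to treat $R=1$, $r=\frac12$ in these two cases. In each estimate below the cylinder shrinks slightly, a bounded number of times in all, and we do not record this.

In the interior case $\curl b$ solves the heat equation, so it is bounded with its derivatives by $C\Lambda$. Since $\Delta b=-\curl\curl b$, we get $\|b(t)\|_{C^1}\le C(\|b(t)\|_{L^s}+\Lambda)$, and both claims follow. Assume from now on that $0\in\p\Omega$. Put $l=q$ if $q<\infty$, and $l=6$ if $q=\infty$.

\medskip
\noindent{\bf Step 1: a primitive in time.}
Let $\kappa\in C^\infty([0,\infty))$ equal $1$ near $0$ and vanish beyond $\frac1{100}$. Set
\[
B(t)=\int_0^\infty\kappa(\sigma)b(t-\sigma)\,d\sigma,\qquad S(t)=\int_0^\infty\kappa'(\sigma)b(t-\sigma)\,d\sigma .
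\]
Both are Stokes flows, and $\p_tB=b+S$. Every time derivative of $S$ is bounded in $L^\infty L^s$ by $C\Lambda$. Repeated use of \eqref{e.steady} thus bounds $S$ and its derivatives pointwise by $C\Lambda$.

Let $\Pi$ be the pressure of $B$. It is harmonic in space, and $-\Delta B+\nabla\Pi=-b-S$. By \eqref{e.steady} at each time,
\begin{equation}\label{e.Bt}
\|B(t)\|_{W^{2,s}}+\|\nabla\Pi(t)\|_{L^s}\le C(\|b(t)\|_{L^s}+\Lambda).
\end{equation}
So $B$, unlike $b$, has a controlled pressure. Subtracting the mean of $\Pi$ and applying \eqref{e.ser}, we get
\begin{equation}\label{e.B6}
\|(\p_tB,B,\nabla B,\nabla^2B,\nabla\Pi)\|_{L^lL^6}\le C\Lambda .
\end{equation}

\medskip
\noindent{\bf Step 2: one tangential derivative.}
The vector fields $X_j=\p_j+\p_j\Gamma\,\p_3$, $j=1,2$, are divergence-free and tangent to the wall. Hence $B_j=X_j\cdot\nabla B-B\cdot\nabla X_j$ is divergence-free and vanishes on the wall. It satisfies
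\[
|\p_tB_j-\Delta B_j+\nabla(X_j\Pi)|\le C(|B|+|\nabla B|+|\nabla^2B|+|\nabla\Pi|).
\]
By \eqref{e.B6} and \eqref{e.ser},
\begin{equation}\label{e.Bj}
\|(\p_tB_j,\nabla^2B_j,\nabla X_j\Pi)\|_{L^lL^6}\le C\Lambda,\qquad\text{and so}\qquad\|X_jb\|_{L^lL^6}\le C\Lambda .
\end{equation}

We claim that $g(t):=\|\nabla\Pi(t)\|_{L^\infty}$ satisfies
\begin{equation}\label{e.g}
\|g\|_{L^q}\le C\Lambda .
\end{equation}
Writing $\p_j=X_j-\p_j\Gamma\,\p_3$ in $\Delta\Pi=0$ gives $|\nabla^2\Pi|\le C(\sum_j|\nabla X_j\Pi|+|\nabla\Pi|)$. Thus $\nabla\Pi$ is bounded in $L^lW^{1,6}$, which proves \eqref{e.g} for $q<\infty$.

If $q=\infty$, then $l=6>5$. By \eqref{e.B6}, \eqref{e.Bj} and the parabolic Sobolev embedding, $B$, $\nabla B$ and $\nabla B_j$ are bounded in a space-time H\"older norm by $C\Lambda$. On the wall,
\[
\p_n\Pi=n\cdot\Delta B=-n\cdot\curl(\curl B),
\]
and this involves only tangential derivatives of $\curl B$. So the Neumann data of $\Pi(t)$ are bounded in $C^\alpha$ by $C\Lambda$, uniformly in $t$. The Schauder estimate and \eqref{e.Bt} give \eqref{e.g}.

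\medskip
\noindent{\bf Step 3: the boundary layer.}
The field $W=\Delta B=b+S+\nabla\Pi$ solves the heat equation, because $\Pi$ is harmonic. It equals $\nabla\Pi$ on the wall. Let $W_1$ be the caloric Poisson integral of a smooth cut-off of these boundary values. By \eqref{e.poisson},
\[
|W_1|+d|\nabla W_1|\le C\cM g(t).
\]
The difference $W-W_1$ is caloric, vanishes on a smaller piece of the wall, and has $L^1$ norm at most $C\Lambda$. It is therefore bounded, with its gradient, by $C\Lambda$. Moreover $d|\nabla^2\Pi|\le Cg(t)$, by the interior estimate for harmonic functions. Altogether
\[
|b|+d|\nabla b|\le C(\cM g(t)+\Lambda),
\]
and \eqref{e.lin1} follows from \eqref{e.g}.

\medskip
\noindent{\bf Step 4: the convective term.}
Put $\nu=b_3-b_1\p_1\Gamma-b_2\p_2\Gamma$, so that $b\cdot\nabla=b_1X_1+b_2X_2+\nu\p_3$. Incompressibility reads $\p_3\nu=-X_1b_1-X_2b_2$, and $\nu=0$ on the wall. Hardy's inequality in $x_3$ and \eqref{e.Bj} give $\|\nu/d\|_{L^qL^6}\le C\Lambda$. Since
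\[
|b\cdot\nabla b|\le(|b|+d|\nabla b|)\big(|X_1b|+|X_2b|+|\nu|/d\big),
\]
we obtain \eqref{e.lin2}.
\end{proof}

\section{Proof of the velocity criterion}\label{s.A}

We first lower the exponents. Let $\bar q$ denote the time exponent in Theorem \ref{t.A}. By H\"older's inequality we may replace the given pair by a pair $(q,p)$ with
\begin{equation}\label{e.range}
2<q<\min(\bar q,4),\qquad2<p<3,\qquad\tfrac2q+\tfrac3p<2 .
\end{equation}
Indeed, capping the given exponents at $4$ and $3$ preserves the last inequality, which is strict. In this section $(q,p)$ satisfies \eqref{e.range}, $u$ is admissible in $Q_1$, and $\ep=\|u\|_{L^qL^p(Q_1)}>0$.

Let $\|v\|_{\cE}^2=\|v\|_{L^\infty L^2}^2+\|\nabla v\|_{L^2L^2}^2$. For fields supported in $Q_1$ with values in $H^1_0(\Omega)$, this norm controls $\|v/d\|_{L^2L^2}$. It also controls $\|v\|_{L^aL^c}$ when $2\le c\le6$ and $\frac2a+\frac3c\ge\frac32$. There is $\theta\in(\frac12,1)$ such that
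\begin{equation}\label{e.interp}
\big\||v_1|^\theta|v_2|^{1-\theta}\big\|_{L^4L^{12/5}(Q_1)}\le C\|v_1\|_{L^qL^p}^\theta\|v_2\|_{\cE}^{1-\theta}.
\end{equation}
To see this, define $a,c$ by $\frac14=\frac\theta q+\frac{1-\theta}a$ and $\frac5{12}=\frac\theta p+\frac{1-\theta}c$. For $\theta=\frac12$ we find $4<a<\infty$, $2<c<3$ and $\frac2a+\frac3c=\frac72-\frac2q-\frac3p>\frac32$. These strict inequalities persist for slightly larger $\theta$.

Define also
\[
\frac1\sigma=\frac12+\frac1q,\qquad\sigma'=\frac{2q}{q-2},\qquad\eta=\frac{q-2}2\in(0,1).
\]
Then $1<\sigma\le\frac q2$, and
\begin{equation}\label{e.interp2}
\|v\|_{L^{\sigma'}L^2(Q_1)}\le C\|v\|_{L^qL^p}^\eta\|v\|_{\cE}^{1-\eta}.
\end{equation}

\subsection{A Caccioppoli inequality modulo Stokes flows}

\begin{lemma}\label{l.cacc}
Let $\ep\le1$, and define $c\in(3,6)$ by $\frac2q+\frac3c=\frac32$. Then
\[
\|u\|_{L^qL^c(Q_{1/2})}\le C\ep,\qquad\|u\cdot\nabla u\|_{L^1L^{12/11}(Q_{1/2})}\le C\ep^2 .
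\]
\end{lemma}

\begin{proof}
Let $R_k=\frac34-2^{-k-2}$ for $k\ge0$, and let $R_k<R_k'<R_k''<R_{k+1}$ be equally spaced. Choose smooth cut-offs $0\le\zeta_k,\chi_k\le1$ with
\[
\zeta_k=1\text{ on }Q_{R_k},\quad\zeta_k=0\text{ off }Q_{R_k'},\qquad
\chi_k=1\text{ on }Q_{R_k''},\quad\chi_k=0\text{ off }Q_{R_{k+1}}.
\]
They do not vanish on the wall or at $t=0$. In this proof, $A\lesssim A'$ means $A\le C^{k+1}A'$.

\medskip
\noindent{\bf Step 1: one decomposition for each radius.}
Set
\[
w_k=\mathcal T(-\chi_k\,u\cdot\nabla u),\qquad b_k=u-w_k,
\]
and let $\pi_k$ be the pressure of $w_k$. Then $b_k$ is a Stokes flow in $Q_{R_k''}$. Write $\chi_ku\cdot\nabla u=\nabla\cdot(\chi_ku\otimes u)-(u\cdot\nabla\chi_k)u$. Since $q>2$, the kernel $t^{-1/2}$ belongs to $L^{q'}(0,1)$. So \eqref{e.semi} and Young's inequality give $\|w_k\|_{L^qL^{p/2}}\lesssim\ep^2$.

Let $\beta_k(t)=\sup_{\Omega_{R_k'}}(|b_k|+d|\nabla b_k|)$. Proposition \ref{p.stokes} with $s=\frac p2$ yields, on $Q_{R_k'}$,
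\begin{equation}\label{e.bk}
\|\beta_k\|_{L^q}\lesssim\ep,\qquad\|b_k\cdot\nabla b_k\|_{L^\sigma L^2}\lesssim\ep^2,\qquad\|w_k\|_{L^qL^p}\lesssim\ep .
\end{equation}

\medskip
\noindent{\bf Step 2: the relative energy inequality.}
We drop the index $k$ in this step. We claim that $w$ has finite energy in $Q_{R'}$ and that, for $\phi\ge0$ smooth and vanishing off $Q_{R'}$,
\begin{multline}\label{e.rel}
\int|w(t)|^2\phi(t)+2\int_{-1}^t\!\int|\nabla w|^2\phi\\
\le\int_{-1}^t\!\int|w|^2(\p_t\phi+\Delta\phi+u\cdot\nabla\phi)+2\pi\,w\cdot\nabla\phi-2\phi\,w\cdot(u\cdot\nabla b).
\end{multline}
Formally, this comes from multiplying
\begin{equation}\label{e.weq}
\p_tw-\Delta w+u\cdot\nabla w+\nabla\pi=-u\cdot\nabla b
\end{equation}
by $2\phi w$. We justify it in the two admissible cases.

Suppose $u\in L^4$. Then $u\cdot\nabla u\in L^{4/3}$, so $\p_tw,\nabla^2w,\nabla\pi\in L^{4/3}$ and $w\in L^\infty L^{4/3}$. By Proposition \ref{p.stokes} with $q=\infty$, the flow $b$ is bounded on every smaller subcylinder of $Q_{R''}$, so $w\in L^4$ there. The multiplication is legitimate, and \eqref{e.rel} holds with equality.

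Suppose $u$ is suitable. Then $u\cdot\nabla u\in L^{3/2}L^{9/8}$, so $\nabla w,\pi\in L^{3/2}L^{9/5}$ locally. Thus $b$ has gradient and pressure $P-\pi$ in $L^{3/2}$. By \eqref{e.ser} and mollification in time,
\[
\p_tb,\ \nabla^2b,\ \nabla(P-\pi)\in L^{3/2}L^m\quad\text{for all }m<\infty
\]
on smaller subcylinders. In particular $b\in L^\infty$ and $\nabla b\in L^2L^2\cap L^{3/2}L^\infty$ there. We may therefore test \eqref{e.nse} with $\phi b$, and the Stokes system for $b$ with $\phi u$ and with $\phi b$. Combining these three identities with the local energy inequality for $u$, according to $|w|^2=|u|^2-2u\cdot b+|b|^2$, gives \eqref{e.rel}.

\medskip
\noindent{\bf Step 3: the pressure.}
Fix an integer $n$ with $\frac{n-1}2\ge n(1-\theta)$, which is possible since $\theta>\frac12$. Set
\[
W_k=\zeta_k^nw_k,\qquad Z_k=\|W_k\|_{\cE}<\infty .
\]
By \eqref{e.interp}, \eqref{e.interp2} and \eqref{e.bk},
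\begin{equation}\label{e.Wk}
\|W_k\|_{L^4L^{12/5}}\le\|\zeta_k^{\frac{n-1}2}w_k\|_{L^4L^{12/5}}\lesssim\ep^\theta Z_k^{1-\theta},\qquad
\|W_k\|_{L^{\sigma'}L^2}\lesssim\ep^\eta Z_k^{1-\eta}.
\end{equation}
On the support of $\chi_k$ we use the \emph{next} decomposition, $u=b_{k+1}+W_{k+1}$. There $u\cdot\nabla u=f_1+f_2$, with $f_1=W_{k+1}\cdot\nabla W_{k+1}$ and
\[
|f_2|\le\beta_{k+1}\big(|\nabla W_{k+1}|+|W_{k+1}|/d\big)+|b_{k+1}\cdot\nabla b_{k+1}|.
\]
Hence, on $Q_{R_{k+1}}$,
\begin{equation}\label{e.f}
\|f_1\|_{L^{4/3}L^{12/11}}\lesssim\ep^\theta Z_{k+1}^{2-\theta},\qquad\|f_2\|_{L^\sigma L^2}\lesssim\ep(Z_{k+1}+\ep).
\end{equation}
By \eqref{e.mr}, $\pi_k=\pi_{k,1}+\pi_{k,2}$, where $\pi_{k,1}$ in $L^{4/3}L^{12/7}$ and $\pi_{k,2}$ in $L^\sigma L^6$ obey the respective bounds in \eqref{e.f}.

\medskip
\noindent{\bf Step 4: a sublinear recursion.}
Take $\phi=\zeta_k^{2n}$ in \eqref{e.rel}, so that $|\nabla\phi|\lesssim\zeta_k^{2n-1}$. With all integrals over $Q_{R_k'}$, H\"older's inequality and \eqref{e.bk}--\eqref{e.f} give $\iint|w_k|^2\lesssim\ep^2$ and
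\begin{align*}
\iint\zeta_k^{2n-1}|w_k|^3&\le\|W_k\|_{L^2L^6}\|\zeta_k^{\frac{n-1}2}w_k\|_{L^4L^{12/5}}^2\lesssim\ep^{2\theta}Z_k^{3-2\theta},\\
\iint\beta_k\Big(|w_k|+\frac{|W_k|}d\Big)|W_k|&\lesssim\ep(\ep+Z_k)\,\ep^\eta Z_k^{1-\eta},\\
\iint\big(|b_k\cdot\nabla b_k|+|\pi_{k,2}|\big)|W_k|&\lesssim\ep(\ep+Z_{k+1})\,\ep^\eta Z_k^{1-\eta},\\
\iint|\pi_{k,1}||W_k|&\lesssim\ep^{2\theta}Z_{k+1}^{2-\theta}Z_k^{1-\theta}.
\end{align*}
The sum of these five quantities controls $Z_k^2$, up to a factor $C^{k+1}$. Put $y_k=1+Z_k/\ep$ and $2\delta=\min(2\theta-1,\eta)$. Dividing by $\ep^2$ and using $\ep\le1$, we get $y_k^2\lesssim\max(y_k,y_{k+1})^{2-2\delta}$. After enlarging $C$, this gives
\begin{equation}\label{e.rec}
y_k\le C^{k+1}y_{k+1}^{1-\delta}.
\end{equation}

We also need a crude bound on $y_k$. Since $u$ has finite energy, $u\cdot\nabla u\in L^{4/3}L^{12/11}(Q_1)$. So $\|\pi_k\|_{L^{4/3}L^{12/7}}\le C_u$, where $C_u$ depends on $u$ but not on $k$. Using this in place of Step 3 gives $y_k^2\lesssim C_uy_k^{2-2\delta}$. Hence $\log y_k$ grows at most linearly in $k$. Iterating \eqref{e.rec},
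\[
\log y_0\le\log C\sum_{j\ge0}(j+1)(1-\delta)^j+\lim_{k\to\infty}(1-\delta)^k\log y_k\le C,
\]
and the dependence on $C_u$ has disappeared. Thus $Z_0\le C\ep$.

On $Q_{1/2}$ we have $u=b_0+W_0$. The first claim follows from \eqref{e.bk}, and the second from the estimates \eqref{e.f} with $(b_0,W_0)$ in place of $(b_{k+1},W_{k+1})$.
\end{proof}

\begin{lemma}[approximation by a Stokes flow]\label{l.approx}
There is $\alpha\in(0,1]$ such that, if $\ep\le1$, then $u=b+w$, where $b$ is a Stokes flow in $Q_{1/2}$ and
\[
\|w\|_{L^\infty L^{12/11}(Q_{1/2})}\le C\ep^2,\qquad\|w\|_{L^qL^p(Q_{1/4})}\le C\ep^{1+\alpha}.
\]
\end{lemma}

\begin{proof}
Take $w=\mathcal T(-\mathbf 1_{Q_{1/2}}u\cdot\nabla u)$. The first bound follows from Lemma \ref{l.cacc} and \eqref{e.semi}. Proposition \ref{p.stokes} then gives $\|b\|_{L^qL^\infty(Q_{1/4})}\le C\ep$. By Lemma \ref{l.cacc} again, $\|w\|_{L^qL^c(Q_{1/4})}\le C\ep$. Since $\frac{12}{11}<p<c$, interpolation gives the second bound.
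\end{proof}

\subsection{Proof of Theorem \ref{t.A}}
It suffices to prove \eqref{e.A} on $Q_{1/8}$. The statement on $Q_{1/2}$ then follows by covering, with a smaller $\bar\ep$.

\medskip
\noindent{\bf Step 1: telescoping the Stokes flows.}
Let $u=b_0+w_0$ be given by Lemma \ref{l.approx}, and put $\gamma(t)=\|b_0(t)\|_{L^\infty(\Omega_{1/4})}$ for $-\frac1{16}<t<0$. By Proposition \ref{p.stokes},
\begin{equation}\label{e.gamma}
\|\gamma\|_{L^\ell}\le C\big(\|u\|_{L^\ell L^2(Q_1)}+\ep\big)\qquad\text{for }\ell\in\{q,\bar q,\infty\}.
\end{equation}
Fix $z=(x,t)\in Q_{1/8}$. Set $r_0=1$ and $Y_0=\ep$. For $k\ge1$ set
\[
r_k=\tfrac12\,4^{-k},\qquad Y_k=r_k^{1-\frac2q-\frac3p}\|u\|_{L^qL^p(Q_{r_k}(z))},\qquad G_k=\Big(r_k^{-2}\int_{t-r_k^2}^t\gamma^q\Big)^{\frac1q}.
\]
Then $Y_1\le C\ep$ and $Q_{r_1}(z)\subset Q_{1/4}$.

Suppose $Y_1,\dots,Y_k\le1$. For $1\le j\le k$, Lemma \ref{l.approx}, rescaled to $Q_{r_j}(z)$, gives a decomposition $u=b_j+w_j$. The difference $b_j-b_{j-1}=w_{j-1}-w_j$ is a Stokes flow in $Q_{r_j/2}(z)$. Proposition \ref{p.stokes}, with time exponent $\infty$, gives
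\[
\|b_j-b_{j-1}\|_{L^\infty(Q_{r_{j+1}}(z))}\le Cr_j^{-1}(Y_j^2+Y_{j-1}^2).
\]
On $Q_{r_{k+1}}(z)$ we have $u=b_0+\sum_{j=1}^k(b_j-b_{j-1})+w_k$. Therefore
\begin{equation}\label{e.iter}
Y_{k+1}\le Cr_{k+1}\Big(G_{k+1}+\sum_{j=0}^kr_j^{-1}Y_j^2\Big)+CY_k^{1+\alpha}.
\end{equation}

\medskip
\noindent{\bf Step 2: decay.}
Let $\mu=1-\frac2q\in(0,1)$. By \eqref{e.gamma}, $r_kG_k\le C\ep r_k^\mu$. If $Y_j\le K\ep r_j^\mu\le1$ for all $j\le k$, then \eqref{e.iter} gives
\[
Y_{k+1}\le C\big(1+K^2\ep+K^{1+\alpha}\ep^\alpha\big)\ep\,r_{k+1}^\mu .
\]
Choose $K$ large and then $\bar\ep$ small. By induction, $Y_k\le K\ep r_k^\mu\le1$ for all $k$.

\medskip
\noindent{\bf Step 3: the pointwise bound.}
Let $H_k=\max_{j\le k}Y_j/r_j$ and $G(t)=(\cM\gamma^q(t))^{1/q}$. By \eqref{e.iter} and Step 2,
\[
\frac{Y_{k+1}}{r_{k+1}}\le CG(t)+CH_k\sum_{j\le k}Y_j+C(K\ep)^\alpha H_k\le CG(t)+\frac12H_k,
\]
provided $\bar\ep$ is small. Hence $\sup_kH_k\le C(G(t)+\ep)$.

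The quantity $Y_k/r_k$ dominates a constant times the average of $|u|$ over $Q_{r_k}(z)$. By Lebesgue's differentiation theorem,
\[
|u(x,t)|\le C(G(t)+\ep)\quad\text{for almost every }(x,t)\in Q_{1/8}.
\]
Since $\bar q>q$, the maximal theorem gives $\|G\|_{L^\ell}\le C\|\gamma\|_{L^\ell}$ for $\ell=\bar q$ and for $\ell=\infty$. Both bounds in \eqref{e.A} now follow from \eqref{e.gamma}. \qed

\begin{remark}[on the Lady\v zenskaja-Prodi-Serrin condition]
A finite-energy weak solution that lies in $L^qL^p$, with $\frac2q+\frac3p=1$ and $3<p<\infty$, belongs to $L^4$ and is small on small cylinders. By Theorem \ref{t.A} it is locally bounded up to the wall. No integrability of the pressure is needed, even qualitatively.
\end{remark}

\section{Proof of the dissipation criterion and of the dimension bound}\label{s.BC}

In the interior, the potential flows $u=a(t)\nabla h(x)$ show that $\nabla u\in L^2_tL^m_x$ gives no better integrability in time. At the wall it does.

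\begin{lemma}[gain of integrability in time]\label{l.gain}
Let $\frac32<m\le2$. There exist $q>2$, $p>3$ and $C$ such that the following holds. If $0\in\p\Omega$ and $u$ is a finite-energy weak solution in $Q_1$ with $\ep=\|\nabla u\|_{L^2L^m(Q_1)}\le1$, then
\[
\|u\|_{L^qL^p(Q_{1/2})}\le C\ep .
\]
\end{lemma}

\begin{proof}
Extend $u$ by zero to $B_1$. The extension is divergence-free. It vanishes on a ball $B'\subset B_{1/2}\setminus\Omega$ of radius $\frac18$. By the Poincar\'e and Sobolev inequalities,
\begin{equation}\label{e.sob}
\|u\|_{L^2W^{1,m}(B_1)}+\|u\|_{L^2L^{m^*}(B_1)}\le C\ep,\qquad\text{where }m^*>3 .
\end{equation}

\medskip
\noindent{\bf Step 1: a static estimate.}
Let $D\in W^{1,m}(B_1)$ be divergence-free and vanish outside $\Omega$. Put $a=\|D\|_{W^{1,m}}$, and suppose that
\begin{equation}\label{e.almost}
\Big|\int D\cdot\varphi\Big|\le\delta\|\nabla\varphi\|_{L^\infty}\quad\text{for all divergence-free }\varphi\in C_c^\infty(\Omega_1).
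\end{equation}
We claim that, for some fixed $\vartheta\in(0,1)$,
\begin{equation}\label{e.static}
\|D\|_{L^1(B_{1/2})}\le Ca^{1-\vartheta}\delta^\vartheta .
\end{equation}
We may assume that $a=1$ and $0<\delta\le1$.

Let $\psi\in C_c^\infty(B_1)$. Let $\xi_h$ be a standard cut-off equal to $0$ outside $\Omega$ and within distance $h$ of the wall, and equal to $1$ in $\Omega$ beyond distance $2h$. We use \eqref{e.almost} with $\varphi=\curl(\xi_h\psi)$, and H\"older's inequality on the remaining strip. As $1-\frac1m>\frac13$,
\[
\Big|\int\curl D\cdot\psi\Big|\le C\big(\delta h^{-2}+h^{\frac13}\big)\|\psi\|_{C^2}.
\]
With $h=\frac1{10}\delta^{3/7}$ the right side is at most $C\delta^{1/7}\|\psi\|_{C^2}$.

Let $D_\rho$ be the mollification of $D$ at scale $\rho=\frac1{10}\delta^{1/49}$. Since $\Delta D=-\curl\curl D$ in $B_1$,
\[
\|\Delta D_\rho\|_{L^\infty(B_{7/8})}\le C\delta^{\frac17}\rho^{-6}\le C\delta^{\frac1{49}},\qquad\|D-D_\rho\|_{L^1(B_{7/8})}\le C\delta^{\frac1{49}}.
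\]
Subtracting a Newtonian potential from $D_\rho$, we find a harmonic field $H$ in $B_{7/8}$ with $\|D-H\|_{L^1(B_{7/8})}\le C\delta^{1/49}$. Thus $\|H\|_{L^1(B_{7/8})}\le C$. Because $D=0$ on $B'$, also $\|H\|_{L^1(B')}\le C\delta^{1/49}$. The three-ball inequality for harmonic functions, applied along a finite chain of balls, gives $\|H\|_{L^1(B_{1/2})}\le C\delta^\vartheta$ for some $\vartheta\in(0,\frac1{49})$. This proves \eqref{e.static}.

\medskip
\noindent{\bf Step 2: differences in time.}
Fix $\tau\in(0,1)$. By the weak formulation of \eqref{e.nse}, for almost every $t\in(-1,-\tau)$ the field $D=u(t+\tau)-u(t)$ satisfies \eqref{e.almost} with
\[
\delta(t)=C\int_t^{t+\tau}\big(\|\nabla u\|_{L^1(B_1)}+\|u\|_{L^2(B_1)}^2\big).
\]
By \eqref{e.sob}, the integrand has $L^1_t$ norm at most $C\ep$, so Young's inequality gives $\|\delta\|_{L^2_t}\le C\ep\tau^{1/2}$. Also $a(t)=\|D\|_{W^{1,m}}$ satisfies $\|a\|_{L^2_t}\le C\ep$.

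Let $F(t)=\|u(t)\|_{L^1(B_{1/2})}$. By \eqref{e.static} and H\"older's inequality,
\[
\|F(\cdot+\tau)-F\|_{L^2(-1,-\tau)}\le C\ep\,\tau^{\vartheta/2},\qquad\|F\|_{L^2(-1,0)}\le C\ep .
\]
So $F$ is bounded by $C\ep$ in the Nikol'skii space $B^{\vartheta/2}_{2,\infty}(-1,0)$. This space embeds into $L^{q_*}$ for some $q_*>2$. Thus $\|u\|_{L^{q_*}L^1(Q_{1/2})}\le C\ep$. Interpolating with \eqref{e.sob}, with a small weight on this last bound, gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t.B}}
The exponents in Lemma \ref{l.gain} satisfy $\frac2q+\frac3p<2$. For $\bar\ep$ small, Theorem \ref{t.A} applies in $Q_{1/2}$ and gives both bounds in $Q_{1/4}$. \qed

\subsection{Proof of Theorem \ref{t.C}}
Let $\bar\ep,\bar r$ be given by Theorem \ref{t.B} with $m=\frac85$. Here we work in the original variables and write $\mathrm d=\dist(\cdot,\p\Omega)$.

\medskip
\noindent{\bf Step 1: the cost of one singular point.}
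Let $\rho\le\rho_0$ and $(x,t)\in\mathcal S_{\tau,\rho}$. Let $\bar x$ be the boundary point nearest to $x$, and put $\bar z=(\bar x,\min(t+\rho^2,T))$. The cylinder $Q_{2\rho}(\bar z)$ contains the intersection of $\Omega\times(0,T)$ with a neighborhood of $(x,t)$, so $u$ is unbounded on it. By Theorem \ref{t.B},
\[
\|\nabla u\|_{L^2L^{8/5}(Q_{8\rho}(\bar z))}\ge\bar\ep\,(8\rho)^{\frac78}.
\]
Now $\frac58=\frac12+\frac18$ and $\|(\mathrm d/\rho)^{-1/10}\|_{L^8(\Omega_{8\rho}(\bar x))}\le C\rho^{3/8}$. H\"older's inequality therefore gives
\begin{equation}\label{e.cost}
\rho\le C\iint_{Q_{8\rho}(\bar z)}\Big(\frac{\mathrm d}\rho\Big)^{\frac15}|\nabla u|^2 .
\end{equation}

\medskip
\noindent{\bf Step 2: summation.}
Choose a maximal subset of $\mathcal S_{\tau,\rho}$ whose points are at distance at least $\rho$ from each other, for the distance $\max(|x-x'|,|t-t'|^{1/2})$. It has at least $N_\tau(\rho)$ points. The corresponding cylinders $Q_{8\rho}(\bar z)$ have bounded overlap and lie in $\{\mathrm d\le8\rho\}$. Adding \eqref{e.cost} over them,
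\[
\rho N_\tau(\rho)\le C\int_0^T\!\!\int_\Omega\mathbf 1_{\{\mathrm d\le8\rho\}}\Big(\frac{\mathrm d}\rho\Big)^{\frac15}|\nabla u|^2 .
\]
At each point of $\Omega$, the sum of the weights over $\rho=2^{-j}\ge\mathrm d/8$ is a geometric series bounded by an absolute constant. This proves \eqref{e.C}.

The terms of a convergent series tend to zero, and the boundary singular points with $t\ge\tau$ belong to $\mathcal S_{\tau,\rho}$ for every $\rho$. The last assertions follow. \qed

\begin{remark}[on the Hausdorff gauge]
By \eqref{e.C}, $j2^{-j}N_\tau(2^{-j})\to0$ along a subsequence. Hence the boundary singular set has zero parabolic Hausdorff measure for the gauge $\rho\log(1/\rho)$. This is the analogue at the wall of the interior theorem of Lei and Ren \cite{LR}.
\end{remark}

\begin{remark}[on limits of solutions]
Suppose that $u$ is a limit in $L^2(Q)$ of admissible solutions with bounded energies, with no bound on their pressures. By interpolation, the convergence holds in $L^qL^p$ for the exponents \eqref{e.range}. So the smallness hypothesis of Theorem \ref{t.A} passes from $u$ to the approximations, and boundedness passes back to $u$. Lemma \ref{l.gain} does not use admissibility. Therefore the boundedness assertions of Theorems \ref{t.A} and \ref{t.B}, and the estimate \eqref{e.C}, remain true for such limits.
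\end{remark}

\end{document}
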